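\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}
\newtheorem{Condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vm}{v^{\min}}
\title{Sharp Thresholds for Reputation Failure under Observational Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
A patient player faces myopic opponents who see his last $K$ actions and all of one another's past actions. Pei (2020) shows that reputation effects fail when the prior probability of the commitment type is below a cutoff that depends on $K$. Under his assumptions, I determine the exact exponential rate of the best possible cutoff. The rate is the value of a linear program. For payoffs above the minmax, the cutoff is determined up to a constant factor. At the minmax a second constraint appears, and the rate can jump. I also give a formula for the patient player's lowest equilibrium payoff. Its error vanishes uniformly in the prior as memory and patience grow, whatever their relative speed.

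\section{Introduction}
How long must buyers remember a seller's conduct before a reputation is worth having? With complete records, any positive probability $\pi_0$ of a commitment type guarantees a patient seller his commitment payoff (Fudenberg and Levine 1989). Pei (2020) lets each buyer see only the seller's last $K$ actions, together with the choices of all earlier buyers. His Theorem 1 states that for every $K$, if $\pi_0$ is small enough, the seller earns only his worst pure stage-game equilibrium payoff in some sequential equilibrium, however patient he is.

That theorem does not say how small the prior must be, or what the seller is guaranteed at larger priors. This paper answers both questions. Consider Pei's leading example, the product choice game:
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & $T$ & $N$\\ \hline
$H$ & $2,1$ & $-1,0$\\ \hline
$L$ & $3,-1$ & $0,0$\\ \hline
\end{tabular}
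\end{center}
His cutoff for holding the seller to the minmax payoff $0$ is of order $3^{-K}$. Optimizing his construction gives $2^{-(K+1)}$. I show that the best cutoff is
\[
2^{-4K/5+o(K)}.
\]
For a payoff $v\in(0,2)$, the best cutoff is $2^{-(2-v)K/3}$ up to a constant factor. The rate therefore jumps from $2/3$ to $4/5$ at $v=0$. For large $K$ and every prior, a patient seller's lowest equilibrium payoff is close to
\[
\max\Big\{0,\;2-\frac{3\log_2(1/\pi_0)}{K+1}\Big\}.
\]
Theorems \ref{T1} and \ref{T2} establish these results for general stage games.

The logic is as follows. A buyer plays $N$ only if she expects $H$ with probability at most $1/2$. Any $K+1$ consecutive buyers can follow everything that has happened since the first of them arrived. So a seller who always plays $H$ expects at most $\log_2(1/\pi_0)$ of them to play $N$. Keeping his payoff near $0$ requires $N$ in two thirds of the periods. Keeping it at exactly $0$ requires more. Buyers' choices can reveal only a bounded amount about his type, so over some long early stretch both types face nearly the same choices. The strategic type plays $L$ against at least half of the distrustful buyers, and at the minmax no punishment is left to take these gains back. This raises the required frequency of $N$ to four fifths.

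Most of the work lies in attaining these bounds. Buyers' choices must record enough about the seller's actions to give him incentives, while revealing little about his type. In my equilibrium for the minmax payoff, buyers periodically announce ``strikes'' against the seller. They also issue strikes at random after flawless conduct, so that a long record of strikes does not separate the two types.

\paragraph{Related Literature:}
The closest work is Pei (2020). Its published version (Pei 2023) extends the failure result to buyers who observe at least one predecessor. I keep the original monitoring structure, and I know of no earlier determination of the cutoff. In a model where buyers do not observe one another, Liu and Skrzypacz (2014, Theorem 2) show that the commitment payoff is secured in stationary equilibria once $K$ is large relative to the prior. Pei (2022) obtains a reputation result for every $K$ when payoffs are supermodular and buyers see only counts of recent actions.

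Several tools are borrowed. Proposition \ref{P1} adapts the arguments of Fudenberg and Levine (1989) and Gossner (2011) to a moving window. Ekmekci, Gossner and Wilson (2012) also apply such bounds block by block. Keeping the patient player indifferent through continuation payoffs follows Fudenberg, Kreps and Maskin (1990), and periodic reviews go back to Radner (1985). Two devices come from Pei (2020): buyers' actions record changes of phase, and the strategic type's mixture is adjusted to offset the commitment type.

\section{Model}
In each period $t=0,1,\dots$, player 1 (he) and a new player 2 (she) simultaneously choose $a_t\in A$ and $b_t\in B$ from finite sets. Their stage payoffs are $u_1$ and $u_2$. With probability $\pi_0\in(0,1)$, player 1 is a commitment type who always plays $a^*$. Otherwise he is a strategic type who maximizes his discounted average payoff, with discount factor $\delta\in(0,1)$.

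Write $b^t=(b_0,\dots,b_{t-1})$. Player 2 in period $t$ observes
\[
h^t=(b^t,\;a_{\max\{0,t-K\}},\dots,a_{t-1},\;\xi_t),
\]
where $K\ge1$ and the $\xi_t$ are independent uniform draws from $[0,1]$. Player 1 observes the whole past and $\xi_t$. A list of his actions is \emph{clean} if it contains only $a^*$. The assumptions are those of Pei (2020).

\begin{Assumption}\label{A1}
Each player has a unique best reply to every pure action, and $a^*$ is the unique pure Stackelberg action.
\end{Assumption}
\begin{Assumption}\label{A2}
The stage game has a pure Nash equilibrium.
\end{Assumption}

Let $b^*$ be the best reply to $a^*$, and let $u^*=u_1(a^*,b^*)$. Let $(a',b')$ be player 1's worst pure Nash equilibrium, and let $\underline v_1=u_1(a',b')\le u^*$. If $\underline v_1=u^*$, pooling attains $\underline v_1$ at every prior. I therefore maintain both assumptions and $\underline v_1<u^*$ throughout. Then $b'\ne b^*$, $a'\neq a^*$, and $u_1(a^*,b')<\underline v_1$. Fix $q'\in(0,1)$ such that $b'$ is a best reply to $\alpha'=q'a^*+(1-q')a'$.

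Let $\mathcal B^*$ be the set of mixed actions of player 2 that are best replies to some $\alpha\in\Delta(A)$. The minmax payoff is
\[
\vm=\min_{\beta\in\mathcal B^*}\max_{a\in A}u_1(a,\beta)\le\underline v_1 .
\]
An \emph{equilibrium payoff} is the strategic type's payoff in a sequential equilibrium, with consistency defined by pointwise convergence. Let $\underline V(\delta,\pi_0,K)$ be the infimum of these payoffs. Finally, put
\[
U=\max|u_1|,\qquad \ell_0=\log(1/\pi_0),\qquad d=\max\{1/K,\,1-\delta\}.
\]
Constants never depend on $(\delta,\pi_0,K)$, and $C$ may change from line to line.

\section{The Extent of Reputation Failure}
Let $\mathcal A(b)\subset\Delta(A)$ be the compact convex set of mixed actions to which $b$ is a best reply. When it is nonempty, define
\[
q(b)=\max_{\alpha\in\mathcal A(b)}\alpha(a^*),\qquad
g(b)=u_1(a^*,b),\qquad
m(b)=\min_{\alpha\in\mathcal A(b)}u_1(\alpha,b).
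\]
On $B^+=\{b:q(b)>0\}$, let $c(b)=-\log q(b)$. This is zero only at $b^*$. Extend $c$, $g$ and $m$ linearly to $\nu\in\Delta(B^+)$, and let $\underline g=\min_{B^+}g$. The two rates are
\begin{align}
\lambda(v)&=\min\{c(\nu):g(\nu)\le v\}\qquad\text{for }v\in[\underline g,u^*],\label{lam}\\
\lambda^\dagger&=\min\{c(\nu):g(\nu)\le\vm,\ m(\nu)\le\vm\}.\label{lamd}
\end{align}
To attain the minmax exactly I use a variant of the condition in Pei (2020, Appendix A.3).

\begin{Condition}\label{C1}
Some $\beta^\dagger$ that attains $\vm$ is a best reply to some $\alpha^\dagger$, with $\alpha^\dagger(a^*)>0$, $\beta^\dagger(b^*)=0$, and $u_1(a^*,\beta^\dagger)<\vm$.
\end{Condition}

If $\underline v_1=\vm$, this holds automatically with $(\alpha',b')$. Pei's bound on the discount factor is
\[
\underline\delta=\max\Big\{\frac{\max_a u_1(a,b^*)-u^*}{\max_a u_1(a,b^*)-\underline v_1},\ \frac{\underline v_1-g(b')}{u^*-g(b')}\Big\}.
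\]

\begin{Theorem}\label{T1}
Consider either of the following cases:
\begin{enumerate}
\item[(i)] $\max\{\vm,\underline g\}<v<u^*$. Put $\Lambda=\lambda(v)$ and $e_K=1$.
\item[(ii)] $v=\vm$ and Condition \ref{C1} holds. Put $\Lambda=\lambda^\dagger$ and $e_K=K^{2/3}$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item There exist $C$, $K_0$ and $\delta_0<1$ such that $v$ is an equilibrium payoff whenever $K\ge K_0$, $\delta\ge\delta_0$, and
\[
\pi_0\le\exp(-\Lambda K-Ce_K).
\]
If $v=\underline v_1$, one can take $K_0=1$ and $\delta_0=\underline\delta$.
\item For every $K\ge1$ and $\pi_0>\exp(-\Lambda(K+1))$, we have $\liminf_{\delta\to1}\underline V(\delta,\pi_0,K)>v$.
\end{enumerate}
\end{Theorem}

Since $\underline g\le g(b')<\underline v_1$, the payoff $\underline v_1$ always falls under (i) or (ii). Hence the largest cutoff $\overline\pi_0(K)$ for which Pei's Theorem 1 is true satisfies
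\[
e^{-\Lambda K-Ce_K}\le\overline\pi_0(K)\le e^{-\Lambda(K+1)}.
\]
The upper bound holds even if his conclusion is required only for $\delta$ near one. His cutoff has odds $(q'/(2-q'))^{K+1}$. Mixing $b'$ with a little $b^*$ is feasible in the program for $\Lambda$, so $\Lambda<\log(1/q')$. The improvement is thus exponential in $K$ in every game.

In the product choice game, $c(N)=\log2$, $g(N)=-1$, $m(N)=-1/2$, and $g(T)=m(T)=2$. This gives $\lambda(v)=\frac{2-v}{3}\log 2$ and $\lambda^\dagger=\frac45\log2$.

The second theorem covers all priors and all relative magnitudes of memory and patience. Let
\begin{equation}\label{W}
W=\min\Big\{\frac{1-\delta}{1-\delta^{K+1}}\sum_{t=0}^K\delta^tg(\nu_t)\ :\ \nu_t\in\Delta(B^+),\ \sum_{t=0}^Kc(\nu_t)\le\ell_0\Big\},
\end{equation}
and let $V^*=\max\{\vm,W\}$.

\begin{Theorem}\label{T2}
For all $(\delta,\pi_0,K)$, we have $\underline V\ge V^*$. For every $\varepsilon>0$ there exist $K_0$ and $\delta_0<1$ such that, for all $K\ge K_0$, $\delta\ge\delta_0$ and $\pi_0\in(0,1)$, every point of $[V^*+\varepsilon,u^*-\varepsilon]\cup\{u^*\}$ is an equilibrium payoff. In particular, $\underline V\le V^*+2\varepsilon$.
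\end{Theorem}

Let $C_1=\max_{b\in B^+\setminus\{b^*\}}(u^*-g(b))/c(b)$. Since $\frac{1-\delta}{1-\delta^{K+1}}\le1-\delta+\frac1{K+1}$,
\begin{equation}\label{loss}
u^*-W\le C_1\Big(1-\delta+\frac1{K+1}\Big)\ell_0\le2C_1d\,\ell_0 .
\end{equation}
So a memory that is long relative to $\log(1/\pi_0)$ restores reputation effects.

\subsection{Restrictions on All Equilibria}
Given an equilibrium, let $\PP$ be the law of play. Let $\PP^c$ and $\PP^s$ be the laws conditional on the commitment type and the strategic type.

\begin{Proposition}\label{P1}
In every Bayes Nash equilibrium and for every $t$, we have $b_t\in B^+$ almost surely under $\PP^c$, and
\[
\sum_{s=t}^{t+K}\EE^c[c(b_s)]\le\ell_0 .
\]
Consequently, playing $a^*$ forever earns at least $W$.
\end{Proposition}
\begin{proof}
Given $h^s$, the actions $a_s$ and $b_s$ are independent, and $\PP(a_s\in\cdot\mid h^s)\in\mathcal A(b_s)$ almost surely. By convexity,
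\begin{equation}\label{obey}
\PP(a_s\in\cdot\mid\mathcal G)\in\mathcal A(b_s)\quad\text{whenever }\sigma(b_s)\subset\mathcal G\subset\sigma(h^s,b_s).
\end{equation}
In particular $\PP(a_s=a^*,\,b_s\notin B^+)=0$, which proves the first claim.

For $t\le s\le t+K$, apply (\ref{obey}) to $\mathcal G_s=\sigma(a_t,b_t,\dots,a_{s-1},b_{s-1},b_s)$. Let $Z_s=\mathbf 1\{a_s=a^*\}/q(b_s)$, with $0/0=0$. Then $\EE[Z_s\mid\mathcal G_s]\le1$, and $Z_t,\dots,Z_{s-1}$ are $\mathcal G_s$-measurable. Therefore
\[
1\ge\EE\prod_{s=t}^{t+K}Z_s\ge\pi_0\,\EE^c\exp\sum_{s=t}^{t+K}c(b_s).
\]
Jensen's inequality gives the bound. Thus the $\PP^c$-laws of $b_s$ over any $K+1$ consecutive periods are feasible in (\ref{W}). Dividing time into such stretches proves the last claim.
\end{proof}

\begin{Proposition}\label{P2}
Fix $K$ and $\pi_0$. If $\liminf_{\delta\to1}\underline V\le\vm$, then some $\nu\in\Delta(B^+)$ satisfies $g(\nu)\le\vm$, $m(\nu)\le\vm$, and $(K+1)c(\nu)\le\ell_0$.
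\end{Proposition}
\begin{proof}
Normalize $\vm=0$. Take sequential equilibria with $\delta\to1$ and payoffs $V$ such that $\limsup V\le0$. Fix an integer $N\ge2$, and let
\[
T_i=N^i(K+1)\Big\lceil\frac{N^{-N}}{(K+1)(1-\delta)}\Big\rceil,\qquad i=0,\dots,N .
\]
Let $\hat\pi_t$ be the probability of the commitment type given $b^t$. This martingale lies in $[0,1]$ and has orthogonal increments. So some pair $(S,T)=(T_i,T_{i+1})$ satisfies $\EE|\hat\pi_T-\hat\pi_S|\le N^{-1/2}$.

Average over $S\le t<T$ with weights proportional to $\delta^t$. Let $\bar u$, $\bar m$ and $\nu$ be the averages of $u_1(a_t,b_t)$, of $m(b_t)$, and of the $\PP^c$-laws of $b_t$.

Player 1 knows $h^t$, and player 2 plays in $\mathcal B^*$ at every history. So a myopic best reply always earns him at least $0$. For $\omega\in\{c,s\}$, consider the following deviation. He behaves as type $\omega$ until $S$, continues to do so until $T$ if $\EE^\omega[\bar u\mid b^S]>0$, and plays myopic best replies at all other times. This deviation is unprofitable, so
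\begin{equation}\label{stop}
\EE^\omega\Big[\big(\EE^\omega[\bar u\mid b^S]\big)^+\Big]\le\varepsilon:=\frac{V+U(1-\delta^S)}{\delta^S-\delta^T}.
\end{equation}
Taking $\omega=c$ gives $g(\nu)\le\varepsilon$. By (\ref{obey}), $\EE[u_1(a_t,b_t)\mid b^{t+1}]\ge m(b_t)$. Using this and (\ref{stop}) for both types,
\[
\pi_0m(\nu)=\EE[\hat\pi_T\bar m]\le\EE[\hat\pi_S\bar m]+\frac U{\sqrt N}\le\EE[\hat\pi_S\bar u]+\frac U{\sqrt N}\le\varepsilon+\frac U{\sqrt N}.
\]
Since $K+1$ divides $T-S$, Proposition \ref{P1} gives $c(\nu)\le\frac{1-\delta}{1-\delta^{K+1}}\ell_0$.

Along a subsequence, $(1-\delta)S\to\tau$ with $0<N\tau\le1$. Hence
\[
\limsup\varepsilon\le\frac{U(1-e^{-\tau})}{e^{-\tau}-e^{-N\tau}}\le\frac{eU}{N-1}.
\]
Take a limit point of $\nu$ as $\delta\to1$, and then a limit point as $N\to\infty$.
\end{proof}

\subsection{Constructing Equilibria}
I first reduce the problem to the game without a commitment type. A \emph{simple equilibrium} of that game is a profile $\sigma$ with three properties:
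\begin{itemize}
\item Both players' mixed actions depend only on $h^t$.
\item Both players act optimally after every history.
\item Given the rest of $h^t$, the draw $\xi_t$ matters only through a finite partition into intervals of positive length. Player 2's mixed actions on different intervals have disjoint supports, and the partition is trivial at $t=0$.
\end{itemize}
Let $\mu$ be the law of play under $\sigma$. Let $\PP^c$ be the law when player 1 always plays $a^*$ against $\sigma_2$. For an interval $I$ of periods ending at $t$, define
\[
L(I)=\max_{b^{t+1}:\,\PP^c(b^{t+1})>0}\ \log\frac{\PP^c(b^{t+1})}{\mu(b^{t+1},\ a_s=a^*\text{ for all }s\in I)} .
\]
Write $I_t=\{\max\{0,t-K\},\dots,t\}$.

\begin{Lemma}\label{L1}
If a simple equilibrium has $L(I_t)<\ell_0$ for all $t$, then its payoff is an equilibrium payoff of the reputation game.
\end{Lemma}
The proof is in Appendix \ref{AppA1}.

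\paragraph{Segments:}
I build simple equilibria from \emph{segments}. A segment lasts a fixed number $n\le K$ of periods and carries an \emph{account} $x$. In its period $i=0,\dots,n-1$, it prescribes a pair $(\alpha_i,\beta_i)$ in which $\beta_i$ is a best reply to $\alpha_i$. The $\beta_i$ are fixed in advance, while $\alpha_i$ may depend on player 1's earlier actions in the segment.

Player 1 is \emph{charged} $\tilde u_i=u_1(a_i,\beta_i)$ if his action $a_i$ is in the support of $\alpha_i$. Otherwise he is charged $\tilde u_i=\max_au_1(a,\beta_i)$. At the end of the segment he is \emph{owed}
\begin{equation}\label{owed}
y=\delta^{-n}\Big(x-(1-\delta)\sum_{i<n}\delta^i\tilde u_i\Big).
\end{equation}
The public draw then selects the next segment by a lottery whose expected account is $y$. The options begin with actions of player 2 that have disjoint supports, so her choice records the outcome. An action of player 2 that fits no option is read as a fixed one of the options. Her other deviations are ignored.

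All accounts will be bounded. Iterating (\ref{owed}) shows that, after any history, the expected discounted sum of future charges does not depend on player 1's strategy. Charges are at least expected stage payoffs, with equality under prescribed play. So the arrangement is a simple equilibrium whose payoff is the first account, provided that player 2s can carry it out.

I use three standard segments.
\begin{itemize}
\item The \emph{reward} is one period of $(a^*,b^*)$ with account $u^*$.
\item The \emph{punishment} has a fixed account $v_0<u^*$ and never begins with $b^*$. It is specified in each construction.
\item A \emph{settlement} is one period of a specified pair, with a specified account.
\end{itemize}
Each of these is followed by a lottery between the reward and the punishment. This is feasible when $y\in[v_0,u^*]$.

Apart from the accounts of settlements, all segments and accounts will be determined by player 2s' past actions. A settlement's account may also depend on player 1's actions in the preceding segment. That segment will last at most $K-1$ periods, so the player 2 who arrives just after the settlement still sees those actions. Thus player 2s always have the information they need.

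Let $\bar x=(1-\delta)g(b')+\delta u^*$. The \emph{top settlement} has pair $(\alpha',b')$ and account $\bar x$. After it, player 1 is owed at most $u^*$, and exactly $u^*$ if he played $a^*$. To \emph{close at} $y\le u^*$ is to run the lottery with mean $y$ between the reward and the $(\alpha',b')$-settlement with account $\min\{y,\bar x\}$. If $y\ge\bar x$, a player who keeps playing $a^*$ receives the reward forever after at most one period.

\paragraph{Schedules:}
Given $\nu_0,\nu_1,\ldots\in\Delta(B^+)$, choose $\hat b_t$ to maximize
\[
\sum_{s\le t}\nu_s(b)-\#\{s<t:\hat b_s=b\}.
\]
These numbers sum to one over $b$, so the largest is positive. Hence the deficits $\sum_{s<t}\nu_s(b)-\#\{s<t:\hat b_s=b\}$ exceed $-1$ and sum to zero, which bounds them by $|B|$. I call this standard greedy sequence the \emph{rounding} of $(\nu_t)$. Summation by parts gives a constant $C_0\ge1$ such that
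\begin{equation}\label{round}
\Big|\sum_{s=t}^{t'}\psi_s\big(f(\hat b_s)-f(\nu_s)\big)\Big|\le C_0\psi_t
\end{equation}
for all nonincreasing weights $\psi_s\ge0$ and all $f\in\{c,g,m,\mathbf 1_{\{b^*\}}\}$. Take $C_0$ large enough that (\ref{round}) survives any change of the first two terms within $B^+$.

\begin{Lemma}\label{L2}
There is a constant $C_*$, and for every small $\eta>0$ a constant $C_\eta>0$, such that the following holds when $d$ is small enough given $\eta$. Let $v\in[\vm+4\eta,u^*-4\eta]$, let $\nu_t\in\Delta(B^+)$, and put $f_t=(1-\delta)\sum_{s\ge t}\delta^{s-t}g(\nu_s)$. Suppose that
\[
f_t\ge f_0\ \text{ for all }t,\qquad v-f_0\ge2C_0(1-\delta).
\]
Then there are an integer $T$ with $(1-\delta)T\le1+\log\frac{4U}{v-f_0}$ and a simple equilibrium with payoff $v$ that begins with $b^*$, such that for every interval $I$ ending at $t$,
\begin{equation}\label{Lbound}
L(I)\le\sum_{s\in I}\gamma_s+C_\eta(1+\tau_t).
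\end{equation}
Here $\tau_t=(1-\delta)\min\{t,T\}$, and
\[
\gamma_s=\begin{cases}c(\nu_s)&\text{if }s<T,\\ C_*\eta&\text{if }T\le s<T+3/(1-\delta),\\0&\text{otherwise.}\end{cases}
\]
\end{Lemma}
The proof is in Appendix \ref{AppA2}. Player 2s follow the rounding of $(\nu_t)$. After an action other than $a^*$, they abandon it with probability of order $1-\delta$. The term $C_\eta\tau_t$ measures what later players learn from the absence of such an exit.

\subsection{Proof of Theorem 1}\label{PT1}
\paragraph{Statement 2:}
Suppose that $\liminf_{\delta\to1}\underline V\le v$. In case (ii), Proposition \ref{P2} gives $(K+1)\Lambda\le\ell_0$. In case (i), Proposition \ref{P1} gives $\liminf_{\delta\to1}W\le v$. Take a limit point of the corresponding minimizers in (\ref{W}), and average its $K+1$ components. The result has $g(\nu)\le v$ and $(K+1)c(\nu)\le\ell_0$, so again $(K+1)\Lambda\le\ell_0$. Either way, $\pi_0\le e^{-\Lambda(K+1)}$.

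\paragraph{Statement 1, Case (i):}
The function $\lambda$ is convex and piecewise linear. Let $C_2$ be its Lipschitz constant. It is positive below $u^*$ and zero at $u^*$. The constraint in (\ref{lam}) binds, since otherwise mixing with $b^*$ would lower the cost.

Fix a small $\eta$ with $C_*\eta\le\Lambda/2$ and $v\in[\vm+4\eta,u^*-4\eta]$. Put $\rho=C_\eta(u^*-v)/\Lambda$ and $D=\rho+2C_0$. For small $d$, let $\nu_t$ solve (\ref{lam}) at the payoff level
\[
\min\big\{u^*,\ v+d(\rho(1-\delta)t-D)\big\}.
\]
The schedule thus becomes cheaper over time, which will offset learning. Since $g(\nu_t)$ is nondecreasing, $f_t\ge f_0$. Also $f_0\le v-2C_0d$. So Lemma \ref{L2} applies, and $\tau_t\le C\log(1/d)$ for all $t$. For small $d$ and all $s$,
\begin{equation}\label{excess}
\gamma_s-\Lambda\le d\,(C_2D-C_\eta\tau_s).
\end{equation}
For $s<T$, this follows from the Lipschitz bound and convexity, which gives $\lambda(v+d\rho\tau_s)\le\Lambda-dC_\eta\tau_s$. For $s\ge T$, the left side is at most $-\Lambda/2$, while the right side tends to zero uniformly with $d$.

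The positive parts of $\gamma_s-\Lambda$ sum to at most $C$ over any $K+1$ periods. If $d=1/K$, this is immediate from (\ref{excess}). If $d=1-\delta$, a term is positive only when $s<T$ and $ds<C_2D/C_\eta$, which gives the same conclusion. Consequently,
\begin{equation}\label{short}
L(I)\le\lambda(v)|I|+C\log(1/d)\qquad\text{whenever }|I|\le K+1 .
\end{equation}

For $I_t$ the logarithm can be removed. Let $n=\lceil1/d\rceil\le K$. If $t<n$, then $\tau_t\le1$. Otherwise the last $n$ periods of $I_t$ have $\tau_s\ge(\tau_t-1)^+$. By (\ref{excess}), their terms $\gamma_s-\Lambda$ sum to at most $2C_2D-C_\eta(\tau_t-1)$. This cancels $C_\eta\tau_t$ in (\ref{Lbound}). In both cases $L(I_t)\le\Lambda K+C$, and Lemma \ref{L1} applies.

\paragraph{Statement 1, Case (ii):}
Appendix \ref{AppB} constructs, for small $d$, a simple equilibrium with payoff $\vm$ and $L(I_t)\le\lambda^\dagger K+CK^{2/3}$. Lemma \ref{L1} applies again.

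\paragraph{All $K$ and All $\delta\ge\underline\delta$ when $v=\underline v_1$:}
Let the punishment be one period of $(\alpha',b')$ with account $\underline v_1$. The first term in $\underline\delta$ makes the reward feasible. The second gives $\bar x\ge\underline v_1$, which makes the punishment feasible.

First let $\delta\in[\underline\delta,\delta_0]$, with $\delta_0$ from the preceding steps. Put $w_t=g(b')+\delta^{-t}(\underline v_1-g(b'))$. Let $n$ be the first $t\ge1$ with $w_t\ge\bar x$. Then $w_n\le u^*$, and $n$ is bounded by a constant $N$. If $K>N$, play one segment of $n$ periods of $(\alpha',b')$ with account $\underline v_1$. Then close at the amount owed, which lies in $[\underline v_1,w_n]$ and equals $w_n$ after clean play. This gives $L(I_t)\le(N+1)\log(1/q')$.

Finitely many values of $K$ remain. For these, start in the punishment, as in Pei's construction. Under $\PP^c$, player 2s play $b'$ until some date and $b^*$ afterwards. In each period, the punishment is at least as likely to continue under $\mu$ as under $\PP^c$. Requiring $a^*$ in $I_t$ and in the last period of $b'$ up to $t$ gives $L(I_t)\le(K+1)\log(1/q')$. Enlarging $C$ completes the proof. \qed

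\subsection{Proof of Theorem 2}
Myopic best replies secure $\vm$, and by Proposition \ref{P1} playing $a^*$ forever secures $W$. So $\underline V\ge V^*$. Starting in the reward, with the punishment of Appendix \ref{AppA2}, gives $L=0$. So for small $d$, $u^*$ is an equilibrium payoff at every prior.

Now let $v\in[V^*+\varepsilon,u^*-\varepsilon]$. Then (\ref{loss}) gives $\ell_0\ge\varepsilon/(C_1d)$. Extend a minimizer of (\ref{W}) periodically. Its cyclic shifts are feasible in (\ref{W}), so $f_t\ge f_0=W$. Mix every term with $b^*$, giving $b^*$ the weight $\theta=\varepsilon/(4U)$. The new sequence still has $f_t\ge f_0$, and $v-f_0\ge\varepsilon/2$. Its cost over any $K+1$ consecutive periods is at most $(1-\theta)\ell_0$.

Fix a small $\eta\le\varepsilon/4$ with $4C_*\eta\le\theta\varepsilon/(2C_1)$. Lemma \ref{L2} gives
\[
L(I_t)\le(1-\theta)\ell_0+\frac{4C_*\eta}{d}+C_\eta\Big(2+\log\frac{8U}\varepsilon\Big).
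\]
The second term is at most $\theta\ell_0/2$. The third is less than $\theta\ell_0/2$ once $d$ is small, uniformly in $\pi_0$ and $v$. Lemma \ref{L1} completes the proof. \qed

\section{Concluding Remarks}
For a patient player, the guaranteed value of a reputation is governed by the ratio $\log(1/\pi_0)/K$. This qualifies the policy lesson that a longer finite record does not prevent reputation failure. The lesson holds when the prior may shrink exponentially with $K$. At a fixed prior, moderate records suffice. In the product choice game with $\pi_0=0.01$ and $K=99$, a patient seller earns at least $1.8$ in every equilibrium.

Two questions remain open. At the minmax, I determine the exponential rate of the cutoff but not its subexponential factor. When $\vm<\underline v_1$ and Condition \ref{C1} fails, Theorem \ref{T2} says when the minmax can be approached, but not whether it can be attained.

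\appendix
\section{Proofs of the Lemmas in Section 3}
\subsection{Proof of Lemma 3.1}\label{AppA1}
Write $z$ for $h^t$ without $\xi_t$. Put $\pi(z)=\pi_0\PP^c(z)/\mu(z)$ if $\PP^c(z)>0$, and $\pi(z)=0$ otherwise.

Suppose that $\PP^c(z)>0$. Fix $\xi$, and fix $b_t$ in the support of $\sigma_2(z,\xi)$. Since $b_t$ identifies the interval that contains $\xi$, the ratio in the definition of $L(I_t)$ equals
\[
\frac{\PP^c(z)}{\mu(z)\,\sigma_1(a^*\mid z,\xi)} .
\]
So the hypothesis gives $\mu(z)>0$ and $\pi(z)<\sigma_1(a^*\mid z,\xi)$. Let player 2 use $\sigma_2$, and let the strategic type use
\[
\tilde\sigma_1(z,\xi)=\frac{\sigma_1(z,\xi)-\pi(z)\,a^*}{1-\pi(z)} .
\]
This mixed action is supported on actions that $\sigma_1$ uses. Hence $\tilde\sigma_1$ is optimal after every history and earns the same payoff as $\sigma_1$.

By induction, $z$ has law $\mu$ in the reputation game. Indeed, if this holds in period $t$, then $\pi(z)$ is the posterior, the average action of the two types is $\sigma_1(z,\xi)$, and the claim follows for $t+1$. Player 2 therefore best replies wherever her belief is $\pi(z)$. It remains to treat histories off the path.

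Let all strategies and trembles treat an unexpected $b_0$ as a fixed action in the support of $\sigma_2(h^0)$. Such a deviation is independent of player 1's type and action, so I may assume that $b_0$ is in that support. In the $k$th perturbation, player 1 trembles uniformly with probability $1/k$. Player 2 does so with probability $e^{-k}$ if the actions of player 1 that she sees are clean, and with probability $1/k$ otherwise. If $\PP^c(z)>0$, her belief converges to $\pi(z)$. If $z$ is not clean, her belief is $0$. This leaves clean $z$ with $\PP^c(z)=0$, which the commitment type reaches with probability $O(e^{-k})$.

If $t>K$, the strategic type can reach $z$ by avoiding $a^*$ in periods $0,\dots,t-K-1$. Every player 2 in periods $1,\dots,t-1$ then sees an action other than $a^*$. So this route has probability at least a positive multiple of $k^{-2t}$, and the belief converges to $0=\pi(z)$.

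If $t\le K$, then $z$ displays all past actions and reveals a deviation by some player 2. At the first such history along a path, the belief converges, and all actions remain publicly observed through period $K$. From there through period $K$, replace play and trembles by those of a sequential equilibrium of the finite game whose terminal payoffs are player 1's continuation values under $\sigma$. Player 1 cannot enter these histories by deviating alone, so his incentives elsewhere are unchanged. The estimates for $t>K$ are also unchanged. The commitment type needs a tremble of size $e^{-k}$ to enter these histories, and the strategic route above avoids them because $a_0\ne a^*$.

Up to the partitions of the public draws, there are countably many histories. So the full system of beliefs converges along a subsequence, and the result is a sequential equilibrium. \qed

\subsection{Proof of Lemma 3.2}\label{AppA2}
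\paragraph{Punishment:}
Let $v_0=\vm+\eta$. The punishment is one period of $(\alpha',b')$, followed by a fixed number of periods of a pair $(\alpha,\beta)$ in which $\beta$ attains $\vm$. Choose this number so that the undiscounted average charge is always at most $\vm+\eta/2$. For small $d$, the amount owed then lies in $[v_0,u^*]$. The same is true after the reward, after the top settlement, and after any settlement with account in $[\vm+2\eta,u^*-\eta]$.

\paragraph{Schedule:}
Let $(\hat b_t)$ be the rounding of $(\nu_t)$, with $\hat b_0$ changed to $b^*$. Put $w_0=v$ and
\[
w_{t+1}=\frac{w_t-(1-\delta)g(\hat b_t)}{\delta}.
\]
By (\ref{round}),
\[
w_t\ge f_t+\delta^{-t}\big(v-f_0-C_0(1-\delta)\big).
\]
Thus $w_t\ge v-C_0(1-\delta)$ and $w_t\ge f_0+\delta^{-t}(v-f_0)/2$. Let $T$ be the first date with $w_T\ge u^*-3\eta$. The second inequality gives the stated bound on $T$. Until $T$, each step of $w_t$ is at most $4U(1-\delta)$. So for small $d$,
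\[
w_t\in[\vm+3\eta,\,u^*-2\eta]\qquad\text{for }t\le T .
\]

From $T$ on, replace the schedule by a fresh rounding of the constant distribution $\nu^\circ$ on $\{b',b^*\}$ with $g(\nu^\circ)=u^*-4\eta$. Continue the recursion for $w_t$. By (\ref{round}),
\[
w_t\ge u^*-4\eta+\delta^{T-t}\eta/2\qquad\text{for }t\ge T .
\]
So the first date $T'$ with $w_{T'}\ge\bar x$ satisfies $T<T'\le T+3/(1-\delta)$. Since $w_{T'-1}<\bar x$ and $g(\hat b_{T'-1})\ge g(b')$, we have $w_{T'}\le u^*$.

\paragraph{Equilibrium Strategies:}
Each period $t<T'$ of the schedule is a segment with account $w_t$, in which player 2 plays $\hat b_t$. Player 1 plays a mixed action that attains $q(\hat b_t)$, except that he plays $\alpha'$ against $b'$ when $t\ge T$. After $a^*$ he is owed $y=w_{t+1}$. After any action, $|y-w_{t+1}|\le4U(1-\delta)$. If $t\ge T$, then $y\le w_{t+1}$.

If $t+1<T'$, run a lottery with mean $y$ between the next scheduled segment and a settlement. The settlement's pair is $(\alpha',b')$ if $\hat b_{t+1}=b^*$, and $(a^*,b^*)$ otherwise. Its account is $\vm+2\eta$ if $y\le w_{t+1}$, and $u^*-\eta$ otherwise. This account differs from $w_{t+1}$ by at least $\eta$, in the direction of $y$. So the settlement has probability at most $4U(1-\delta)/\eta$, and probability zero after $a^*$.

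If $t+1=T'$, close at $y$. This is feasible because $\bar x-4U(1-\delta)\le y\le u^*$.

\paragraph{Bounding $L$:}
Under $\PP^c$, the schedule is completed and play closes at $w_{T'}\ge\bar x$. To bound $L(I)$, require $a^*$ in $I$ and also in periods $T'-1$ and $T'$. Transitions after these periods have the same probabilities under $\mu$ and $\PP^c$. By (\ref{round}), the required actions contribute at most $\sum_{s\in I}\gamma_s+C$ to $L(I)$, where
\[
C_*=\frac{4\log(1/q')}{u^*-g(b')}.
\]
After each other scheduled period, the schedule continues under $\mu$ with probability at least $\exp(-8U(1-\delta)/\eta)$. At most $\min\{t,T\}+3/(1-\delta)$ such periods precede $t$. This proves (\ref{Lbound}). \qed

\section{Proof of Theorem 1: The Minmax Payoff}\label{AppB}
Normalize $\vm=0$, so that $u^*>0$. The punishment is one period of $(\alpha^\dagger,\beta^\dagger)$ with account $0$. Its charges are nonpositive, so it is feasible for small $d$.

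Fix an integer $R$ with $R|g(\beta^\dagger)|\ge3U$. Below I choose a small constant $\varepsilon_0\le1/2$ and a large constant $D$, and then take $d$ small. Put
\[
n=\Big\lfloor\min\Big\{K^{2/3},\frac{\varepsilon_0}{1-\delta}\Big\}\Big\rfloor,\qquad
\kappa=\delta^{-n}-1,\qquad
\varepsilon=\frac D{\sqrt n},\qquad
p=\frac\varepsilon{8U}.
\]
As $d\to0$, we have $n\to\infty$ and $n/K\to0$. Also $n(1-\delta)\le\kappa\le2\varepsilon_0$.

\paragraph{Blocks:}
Condition \ref{C1} gives $\beta^\dagger\in\Delta(B^+)$, $g(\beta^\dagger)<0$, and $m(\beta^\dagger)\le u_1(\alpha^\dagger,\beta^\dagger)<0$. Mixing a minimizer of (\ref{lamd}) with $\beta^\dagger$ therefore yields $\nu$ with
\[
g(\nu)\le-2\varepsilon,\qquad m(\nu)\le-2\varepsilon,\qquad c(\nu)\le\lambda^\dagger+C\varepsilon .
\]
A \emph{block} is a segment of $n$ periods in which player 2s follow the rounding of $\nu$, with two changes. The first action is $b^*$. The second is either $b'$, which announces a \emph{strike} for the previous block, or $b^*$, which announces none. Against $b$, player 1 plays a mixed action that attains $q(b)$ while his play in the block is clean. Afterwards he plays one that attains $m(b)$.

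Let $\bar u$ be his discounted average charge in the block. Its weights $\psi_i$ are at most $2/n$. After a block with account $x$, he is owed
\[
y=x+\kappa(x-\bar u).
\]
By (\ref{round}), a clean block has $\bar u\le-\varepsilon$, and a block is clean with probability at least $\exp(-n(\lambda^\dagger+C\varepsilon))$.

Put $\phi_0=(\bar u+\varepsilon)^+/(2U)\in[0,1]$. I claim that if $D$ is large, then under prescribed play in either version of the block,
\begin{equation}\label{rare}
\EE[\phi_0]+\Pr(\text{clean})\le p .
\end{equation}
Since $g(\nu)\le0$, we have $\nu(b^*)\le U/(U+u^*)$. By (\ref{round}), runs of $b^*$ in a block have bounded length. Each other action ends clean play with probability bounded away from zero. So the number $Z$ of periods that begin with a clean record in the block has $\EE Z\le C$, and $\Pr(\text{clean})\le C/n$. Moreover,
\[
\bar u\le\sum_i\psi_im(b_i)+\frac{4UZ}n+X\le-\varepsilon+\frac{4UZ}n+X,
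\]
where $X$ is a sum of martingale differences with $\EE X^2\le U^2\sum_i\psi_i^2\le2U^2/n$. The left side of (\ref{rare}) is thus at most $C/\sqrt n$, with $C$ independent of $D$. This proves the claim.

\paragraph{Entry:}
Play begins with a segment of $Rn$ periods of $(\alpha^\dagger,\beta^\dagger)$ with account $0$. The amount owed after it lies in $[0,U((1+\kappa)^R-1)]$. After clean play it equals
\[
x_1=\big((1+\kappa)^R-1\big)|g(\beta^\dagger)|\ge3U\kappa .
\]
In that event block 1 starts, with account $x_1$ and no strike. Otherwise an $(\alpha^\dagger,\beta^\dagger)$-settlement follows, whose account is the amount owed. The two options are distinguishable because $\beta^\dagger(b^*)=0$.

\paragraph{Strikes:}
Let $S_j\in\{0,1\}$ indicate a strike for block $j$, announced in block $j+1$. Accounts follow
\[
x_{j+1}=x_j+\kappa(\varepsilon-2US_j).
\]
Call a record $(S_1,\dots,S_j)$ \emph{good} if $S_1+\dots+S_i\le2pi$ for all $i\le j$. A good record implies
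\begin{equation}\label{grow}
x_{j+1}\ge x_1+j\kappa\varepsilon/2 .
\end{equation}
Let $\mathbb B$ be the law of independent Bernoulli$(p)$ variables $S_1,S_2,\dots$, and let $G$ be the event that the record is always good. Sample means form a reverse martingale, so Doob's maximal inequality gives $\mathbb B(G)\ge1/2$.

Given a good record $(S_1,\dots,S_{j-1})$, define the strike probability for block $j$ by
\[
\phi=\begin{cases}\mathbb B(S_j=1\mid S_1,\dots,S_{j-1},G)&\text{if block $j$ is clean,}\\ \phi_0+\theta(1-\phi_0)&\text{otherwise.}\end{cases}
\]
Here $\theta\in[0,1]$ depends only on the record, and is chosen so that $\EE[\phi]=p$ under prescribed play. Such a $\theta$ exists by (\ref{rare}): the mean is at most $p$ at $\theta=0$, and at least $1-p\ge p$ at $\theta=1$. In all cases $\phi\ge\phi_0$, because $\phi_0=0$ for a clean block.

\paragraph{Transitions:}
Block $j+1$ will be played only if $x_j<u^*/2$. Choose $\varepsilon_0$ so small that $x_1<u^*/2$, that $64U\kappa\le u^*$, and that every amount owed after the entry segment or a block is at most $3u^*/4$. For small $d$ we also have $\bar x\ge7u^*/8$. After block $j$, with record $(S_1,\dots,S_{j-1})$ and amount owed $y$, there are three cases.
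\begin{enumerate}
\item The record is not good. Run a lottery between the reward and the punishment. The preceding record was good, so $x_j\ge x_1-2U\kappa\ge U\kappa$, and hence $y\ge0$.

\item The record is good and $x_j\ge u^*/2$. If $y\ge u^*/2$, run a lottery between the top settlement and the simple equilibrium of Section \ref{PT1}, case (i), with payoff $u^*/2$. That equilibrium begins with $b^*$ and keeps its own punishment. A clean block always has $y\ge u^*/2$. If $y<u^*/2$, use the $(\alpha',b')$-settlement with account $y$, which is at least $u^*/4$.

\item The record is good and $x_j<u^*/2$. Let $x'=x_j+\kappa(\varepsilon-2U\phi)$. Since $\phi\ge\phi_0$ and $x_j\ge0$,
\[
y-x'=\kappa(x_j-\bar u-\varepsilon+2U\phi)\in[0,4U\kappa].
\]
Move to the top settlement with probability
\[
r=\frac{y-x'}{\bar x-x'}\le\frac{32U\kappa}{u^*}\le\frac12 .
\]
Otherwise start block $j+1$, whose second player 2 announces a strike with probability $\phi$.
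\end{enumerate}
In case 3 the expected next account is $y$, but the lottery is resolved over two periods. This does not affect incentives. Both versions of a block begin with $(a^*,b^*)$, and $\phi$ does not depend on the action in that period. The second player 2 sees all of block $j$, because $n+1\le K$. We thus have a simple equilibrium with payoff $0$.

\paragraph{Bounding $L$:}
Fix $b^{t+1}$ with $\PP^c(b^{t+1})>0$. Under $\PP^c$ the record is always good. So $b^{t+1}$ is an initial part of a path with three stages: the entry segment, some blocks, and then either the top settlement followed by rewards or the equilibrium of case (i). By (\ref{grow}), the number of blocks is at most $J=2+u^*/(\kappa\varepsilon)$.

Let $k_1$ periods of $I_t$ lie in blocks, and let $k_2$ lie in the equilibrium of case (i). Besides $I_t$, require $a^*$ in the entry segment, in every block that meets $I_t$, in the last block of $b^{t+1}$, and in the top settlement. After these segments, transitions have the same probabilities under $\mu$ and $\PP^c$. The required actions in these segments contribute at most
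\[
Cn+(k_1+3n)(\lambda^\dagger+C\varepsilon)
\]
to $L(I_t)$. By (\ref{short}), and since $\lambda(u^*/2)\le\lambda^\dagger$ and $1/d\le K$, the equilibrium of case (i) contributes at most $\lambda^\dagger k_2+C\log K$.

The remaining blocks form an initial sequence $1,\dots,i$, and their strikes are recorded in $b^{t+1}$. Prescribed play in a block depends on the past only through the announcement made in it. Since $\EE[\phi]=p$ and $r\le 32U\kappa/u^*\le1/2$, the recorded transitions after these blocks have $\mu$-probability at least
\[
e^{-C\kappa J}\,\mathbb B(S_1,\dots,S_i).
\]
Under $\PP^c$, their probability is at most
\[
\mathbb B(S_1,\dots,S_i\mid G)\le2\,\mathbb B(S_1,\dots,S_i).
\]
They therefore contribute at most $\log2+C\kappa J\le C\sqrt n$, however many blocks there are.

Adding these terms and using $k_1+k_2\le K+1$,
\[
L(I_t)\le\lambda^\dagger K+C(n+\log K+\varepsilon k_1).
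\]
Finally, $k_1\le\min\{K+1,nJ\}$ and $\kappa\ge n(1-\delta)$. By the choice of $n$,
\[
\varepsilon k_1\le C\min\Big\{\frac K{\sqrt n},\frac1{1-\delta}\Big\}\le CK^{2/3}.
\]
Hence $L(I_t)\le\lambda^\dagger K+CK^{2/3}$. \qed

\section*{References}
\begin{description}
\item Ekmekci, M., O. Gossner and A. Wilson (2012). Impermanent types and permanent reputations. \emph{Journal of Economic Theory} 147, 162--178.
\item Fudenberg, D., D. Kreps and E. Maskin (1990). Repeated games with long-run and short-run players. \emph{Review of Economic Studies} 57, 555--573.
\item Fudenberg, D. and D. Levine (1989). Reputation and equilibrium selection in games with a patient player. \emph{Econometrica} 57, 759--778.
\item Gossner, O. (2011). Simple bounds on the value of a reputation. \emph{Econometrica} 79, 1627--1641.
\item Liu, Q. and A. Skrzypacz (2014). Limited records and reputation bubbles. \emph{Journal of Economic Theory} 151, 2--29.
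\item Pei, H. (2020). Reputation building under observational learning. arXiv:2006.08068, version dated June 27, 2020.
\item Pei, H. (2022). Reputation effects under short memories. arXiv:2207.02744.
\item Pei, H. (2023). Reputation building under observational learning. \emph{Review of Economic Studies} 90, 1441--1469.
\item Radner, R. (1985). Repeated principal-agent games with discounting. \emph{Econometrica} 53, 1173--1198.
\end{description}

\end{document}
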